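\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\rmax}{\widetilde{\max}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Steady solitons on canonical bundles]{Existence and non-existence of steady K\"ahler-Ricci solitons on canonical bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact K\"ahler manifold with semi-positive first Chern class. We construct complete steady K\"ahler-Ricci solitons in every K\"ahler class of $K_M$, provided $M$ has an irreducible anticanonical divisor with canonical singularities. We also show that semi-positivity alone is not enough: there is such an $M$ without this divisor for which every complete steady gradient K\"ahler-Ricci soliton on $K_M$ is trivial.
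\end{abstract}

\maketitle

\section{Introduction}

A K\"ahler form $\omega$ is called a \emph{steady K\"ahler-Ricci soliton} if
\[
\Ric(\omega)=\mathcal L_X\omega
\]
for a real holomorphic vector field $X$. It is \emph{gradient} if $X$ is a gradient, and \emph{trivial} if $X=0$.

Many complete examples are explicit (\cite{Cao}, \cite{Sch1}, \cite{AC}, \cite{Cif}). Others are found by PDE methods, on crepant resolutions of Calabi-Yau cones (\cite{BM}, \cite{CD}) or on manifolds with a cylindrical end \cite{Sch2}. Sch\"afer \cite[Theorem 1.1]{Sch1} showed that the canonical bundle $\pi:K_M\to M$ of a compact K\"ahler manifold $(M,\omega_M)$ carries complete steady solitons in the class $[\pi^*\omega_M]$ if $\Ric(\omega_M)$ is semi-positive and has constant eigenvalues. For a K\"ahler-Einstein Fano manifold $M$, Conlon and Deruelle \cite[Theorem A]{CD} reach every K\"ahler class.

These results start from a special metric on the base or at infinity. One would like to know whether semi-positivity of $c_1(M)$ alone is sufficient. We show that the special metric can be replaced by a mild algebraic condition, and that the answer is nevertheless no in general. Our first result is the following.

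\begin{theorem}\label{thmA}
Let $M$ be a compact K\"ahler manifold such that $c_1(M)$ contains a smooth semi-positive form. Suppose that $c_1(M)$ is the class of a reduced irreducible divisor $D$ with $(M,D)$ purely log terminal. Then for every K\"ahler form $\omega_M$ and every positive multiple of the radial vector field, $K_M$ admits a complete steady gradient K\"ahler-Ricci soliton in $[\pi^*\omega_M]$ with this vector field.
\end{theorem}

Purely log terminal (plt) means that the exceptional divisors of a log resolution have discrepancy $>-1$. This amounts to $D$ being normal with canonical singularities. No stability condition is imposed, $-K_M$ need not be ample or even big, and $D$ need not be smooth. The theorem applies to \emph{every} $M$ of dimension $2$, $3$ or $4$ with $-K_M$ nef and big. In any dimension, it applies whenever $-K_M$ is globally generated and $c_1(M)^2\neq0$.

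The construction also works in higher rank, where it replaces the curvature hypotheses of \cite[Theorem 1.2]{Sch1}.

\begin{theorem}\label{thmB}
Let $\pi:E\to B$ be a holomorphic vector bundle over a compact K\"ahler manifold with $c_1(E)+c_1(B)=0$ in $H^2(B,\mathbb R)$. Suppose that the manifold $M=\PP(E)$ of lines in $E$ satisfies the hypotheses of Theorem \ref{thmA}. Then for every K\"ahler form $\omega_0$ on $B$ and every positive multiple of the radial vector field, $E$ admits a complete steady gradient K\"ahler-Ricci soliton in $[\pi^*\omega_0]$ with this vector field.
\end{theorem}

This covers, for instance, the cotangent bundles of all flag varieties. Our last result shows that the eigenvalue hypothesis in Sch\"afer's theorem, and the divisor in Theorem \ref{thmA}, cannot simply be dropped.

\begin{theorem}\label{thmC}
There is a projective manifold $M$, each of whose K\"ahler classes contains a metric with semi-positive Ricci form, such that $K_M$ admits no non-trivial complete steady gradient K\"ahler-Ricci soliton.
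\end{theorem}

Nothing is assumed here about the K\"ahler class, the vector field, the curvature or the behaviour at infinity. The manifold $M$ has an anticanonical divisor, which is not reduced, and a finite \'etale cover of $M$ satisfies the hypotheses of Theorem \ref{thmA}.

We do not characterise the $M$ for which solitons exist. The divisor is not necessary, as the case $c_1(M)=0$ of \cite{Sch1} shows, and we do not settle the case of arbitrary Fano manifolds of dimension at least $5$.

For existence, we first solve the Calabi-Yau equation on $M\setminus D$ with a potential of known leading growth. For smooth ample $D$, such potentials go back to Tian and Yau \cite{TY}; see \cite{CL} and \cite{LL} for normal crossing divisors with ample components. We use no model metric along $D$, and we do not need the solution to be complete. Its product with the cigar is a supersolution on $K_M$, and an average of its truncations gives a subsolution.

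For non-existence, we regard the K\"ahler quotients of a soliton as an approximate ancient K\"ahler-Ricci flow on $M$ (compare \cite{LT} and \cite{Tr}). Our $M$ is very unstable along one divisor, and the icosahedral group prevents concentration anywhere else. As a result, a non-negative quantity drops by a fixed amount whenever the level of the quotient is tripled, which is absurd.

Section \ref{s2} reduces existence to the construction of barriers. The Calabi-Yau potential is found in Section \ref{s3}. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{s4}, which also contains examples. Section \ref{s5} proves Theorem \ref{thmC} and depends only on Section \ref{setup}.

\section{Solitons from barriers}\label{s2}

In this section we write the soliton equation as a Monge-Amp\`ere equation and show that suitable barriers yield a smooth complete solution.

\subsection{Notation and set-up}\label{setup}

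Let $E\to(B,\omega_0)$ have rank $m\geq1$ and $c_1(E)+c_1(B)=0$. Let $n$ be the dimension of $M=\PP(E)$ and let $\rho\geq0$ represent $2\pi c_1(M)$. We suppress pull-backs and write $dd^c=\sqrt{-1}\partial\bar\partial$ and $\omega_\Phi=\omega_0+dd^c\Phi$. Potentials on $E$ are always $S^1$-invariant. We fix a regularised maximum $\rmax$, which lies between $\max$ and $\max+1$ and equals $\max$ when its arguments differ by at least $1$.

Since $c_1(M)=-mc_1(\mathcal O(-1))$, there is a metric on $\mathcal O(-1)$ such that $t=m\log|\cdot|^2$ satisfies $dd^ct=\rho$ on $E\setminus B$. We put $t=-\infty$ on $B$. Let $X=\partial/\partial t$ be the radial field, let $dV$ be a volume form on $M$ with Ricci form $\rho$, and set
\[
\Theta=(n+1)e^t\sqrt{-1}\partial t\wedge\bar\partial t\wedge dV .
\]
This form is Ricci-flat and homogeneous of degree $2m$. As $c_1(E)+c_1(B)=0$, there is a smooth volume form on $E$ with the same two properties. The logarithm of their ratio is pluriharmonic on $M$, so $\Theta$ is a smooth volume form on $E$. We study the equation
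\begin{equation}\label{MA}
\cM(\Phi):=e^{X\Phi}\omega_\Phi^{n+1}=\Theta,\qquad\omega_\Phi>0 .
\end{equation}
Put $\tau=X\Phi\geq0$. Then $\Ric(\omega_\Phi)=dd^c\tau=\mathcal L_X\omega_\Phi$, and $X$ is a constant multiple of $\nabla\tau$. Solving \eqref{MA} for $a\omega_0$ and dividing the metric by $a$ gives the vector field $aX$, so it suffices to treat $X$.

Let $\Delta=\tr_{\omega_\Phi}dd^c$ and $\Delta_X=\Delta+X$. The operator $\Delta_X$ is symmetric with respect to $\Theta$, and $\mathcal L_X\Theta=\Theta$ gives
\begin{equation}\label{ids}
\Delta_X\tau=1,\qquad X\tau=|\partial\tau|^2 .
\end{equation}
As in \cite{HwS}, we use the Legendre transform $U_\sigma=\inf_t(\Phi-\sigma t)$, which is now a function on $M$. Dots denote $\sigma$-derivatives. For any $\Phi$ that is strictly convex in $t$, at points where $X\Phi=\sigma$ we have $t=-\dot U$, $X\tau=-1/\ddot U$ and
$\omega_\Phi=\omega_0+\sigma\rho+dd^cU_\sigma-\ddot U\sqrt{-1}\partial\tau\wedge\bar\partial\tau$. Hence
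\begin{equation}\label{Leg}
\frac{\cM(\Phi)}{\Theta}=\frac{e^{\sigma+\dot U}(\omega_0+\sigma\rho+dd^cU_\sigma)^n}{-\ddot U\,dV}.
\end{equation}

We use three standard facts on a compact K\"ahler manifold of dimension $n$ with K\"ahler form $\theta$; see \cite{GZ} and \cite{Ko}.
\begin{itemize}
\item \emph{Skoda's inequality.} There are $\alpha,C>0$ with $\int e^{\alpha(\sup w-w)}\theta^n\leq C$ for all $\theta$-psh $w$. In particular, $\sup w\leq\sup_Ow+C_O$ for every open $O\neq\emptyset$.
\item \emph{Ko\l odziej's theorem.} If $0\leq F\in L^p$, $p>1$, and $\int F\theta^n=\int\theta^n$, then $(\theta+dd^cw)^n=F\theta^n$ has a continuous solution, with oscillation bounded in terms of $\theta$, $p$ and $\|F\|_{L^p}$.
\item \emph{Comparison principle.} If $u,w$ are continuous and $\theta$-psh on an open set $\Omega$, and $\{u<w\}\Subset\Omega$, then $\int_{\{u<w\}}(\theta+dd^cw)^n\leq\int_{\{u<w\}}(\theta+dd^cu)^n$.
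\end{itemize}

\subsection{A priori estimates}

Let $\bar E=\PP(E\oplus\mathcal O)$. Given a Hermitian norm $\|\cdot\|$ on $E$, a small $c>0$ and any $c'\geq0$, put
\begin{equation}\label{hatPhi}
\hat\Phi=c\log(1+\|\cdot\|^2)+c'\rmax(t,0).
\end{equation}
Then $\hat\omega=\omega_{\hat\Phi}$ extends to a K\"ahler form on $\bar E$, and $X\hat\Phi$ extends smoothly.

\begin{lemma}\label{compact}
For smooth invariant functions $\eta>0$ and $b$ on $\bar E$, the equation $(\hat\omega+dd^c\varphi)^{n+1}=e^{\eta\varphi-X\varphi+b}\hat\omega^{n+1}$ has a smooth invariant solution with $\hat\omega+dd^c\varphi>0$. Its $C^k$ norms are bounded in terms of $|\sup\varphi|$ and the norms of $\eta$ and $b$, independently of $\inf\eta$.
\end{lemma}

\begin{proof}
Let $\omega=\hat\omega+dd^c\varphi$. The moment map $X\hat\Phi+X\varphi$ attains its extrema at zeros of $X$, so $X\varphi$ is bounded. A bound for $|\sup\varphi|$ thus bounds the right-hand side from above, and hence bounds $|\varphi|$.

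Put $P=\tr_{\hat\omega}\omega\geq C^{-1}$. Since $\tr_{\hat\omega}dd^c(X\varphi)=XP+O(P)$, the Aubin-Yau inequality \cite{Y78} gives
\[
\Delta_X\log P\geq-C\tr_\omega\hat\omega-C-C|d\varphi|_{\hat\omega}/P .
\]
At a maximum of $\log P-(C+1)\varphi$, either $P\leq|d\varphi|_{\hat\omega}$ or $\tr_\omega\hat\omega$ is bounded. So $\sup P\leq C'(1+\sup|d\varphi|_{\hat\omega})$, and interpolation bounds $P$ and $\|\varphi\|_{C^{1,\alpha}}$. A bounded Laplacian and a positive H\"older right-hand side give a $C^{2,\alpha}$ bound \cite{Wa}, and Schauder theory gives the rest.

Existence follows by the continuity method applied to $sb$, $0\leq s\leq1$. Indeed, $\Delta_X-\eta$ is invertible, and $|\varphi|\leq\sup|b|/\inf\eta$ by the maximum principle.
\end{proof}

\begin{lemma}\label{interior}
Let $\Phi_j$ solve \eqref{MA} on $\{t<j\}$ and be locally uniformly bounded. Suppose that for each $T$ there is $t_T$ with $X\Phi_j>T$ on $\{t=t_T\}$ for all large $j$. Then a subsequence converges smoothly to a solution $\Phi$ on $E$, and $\omega_\Phi$ is complete.
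\end{lemma}

\begin{proof}
Drop the index, let $T\geq1$ and work on $\{t\leq t_T\}$. Put $P=|\partial\tau|^2$ and $\zeta=T-\tau$. Bochner's formula and \eqref{ids} give $\Delta_XP=|dd^c\tau|^2$ and $\Delta\tau=1-P$.

Consider a maximum of $\zeta^{2n}P$ on $\{\zeta>0\}$, and suppose $P\geq1$ there. As $\nabla\tau$ is holomorphic, the relation $\partial P=2nP\,\partial\tau/\zeta$ says that $a=2nP/\zeta$ is an eigenvalue of $dd^c\tau$. The other $n$ eigenvalues have sum $1-P-a\leq-a$. Therefore
\[
0\geq\Delta_X\log(\zeta^{2n}P)=\frac{|dd^c\tau|^2-a^2}{P}-\frac{2n}{\zeta}-\frac{2nP}{\zeta^2}\geq\frac{2nP}{\zeta^2}-\frac{2n}{\zeta}.
\]
So $P\leq T$ at the maximum, and $P\leq4^nT$ on $\{\tau\leq T/2\}$.

Fix one $\hat\Phi$ and let $S=\tr_{\omega_\Phi}\hat\omega$. In the Chern-Lu inequality, the Ricci term cancels against the term of $XS$ containing $\mathcal L_X\omega_\Phi$. Hence $\Delta_X\log S\geq-C(1+S)$. Also $\Delta_X(\hat\Phi-\Phi)\geq S-C$ on $\{\tau\leq T\}$. Applying the maximum principle to
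\[
\log S+(C+1)(\hat\Phi-\Phi)+2\log(T/2-\tau)
\]
bounds $S$ on $\{\tau\leq T/4\}$. By convexity in $t$, any given compact set lies in this region for large $T$, uniformly in $j$. By \eqref{MA}, the metrics are locally uniformly equivalent to $\hat\omega$, and higher estimates follow as before. In the limit, $\sqrt{1+\tau}$ is proper and has bounded gradient, which proves completeness.
\end{proof}

\subsection{An existence criterion}

Let $D=\{s=0\}$ have class $c_1(M)$, and put $M^\circ=M\setminus D$. Choose a metric on $\mathcal O(D)$ so that $x=-\log|s|^2$ satisfies $dd^cx=\rho$ on $M^\circ$ and $\min x=1$. Put $\mu=e^xdV$.

\begin{prop}\label{criterion}
Let $v\in C^\infty(M^\circ)$ satisfy $\omega_v>0$, $\omega_v^n=\mu$ and $|v|\leq Cx^2$. Let $U$ be continuous and bounded above on $M^\circ\times[0,\infty)$, smooth for $\sigma>0$, and such that
\begin{itemize}
\item[(i)] $\omega_0+\sigma\rho+dd^cU_\sigma\geq0$ and $e^{\sigma+\dot U}(\omega_0+\sigma\rho+dd^cU_\sigma)^n\geq-\ddot U\,dV$;
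\item[(ii)] $-C_\sigma\leq U_\sigma\leq v-\sigma x-\sigma^2/2$ for each $\sigma\geq0$;
\item[(iii)] $\dot U_\sigma\to+\infty$ pointwise as $\sigma\to0$, and $\sup\dot U_\sigma\to-\infty$ as $\sigma\to\infty$.
\end{itemize}
Then \eqref{MA} has a solution with $\omega_\Phi$ complete.
\end{prop}

\begin{proof}
Let $E^\circ\subset E\setminus B$ be the preimage of $M^\circ$. The function $\ell=t-x$ is pluriharmonic on $E^\circ$. The product of $\omega_v$ with the cigar has potential
\[
\overline\Phi=v+\int_{-\infty}^\ell\log(1+e^a)\,da
\]
and solves \eqref{MA} on $E^\circ$. By (ii), $\overline\Phi\geq v+\ell_+^2/2\geq U_\sigma+\sigma t$ for all $\sigma$.

Fix $j\geq1$, choose $T\geq j$ with $\dot U_T<-j-2$, and put
\[
\underline\Phi=\max_{0\leq\sigma\leq T}\big(U_\sigma+\sigma(t+1/T)\big)\leq\overline\Phi+1 .
\]
Choose \eqref{hatPhi} with $\hat\Phi=(T+1)t_++O(1)$. Since $\overline\Phi\geq(T+3)t_+-C$, we may subtract a constant to get $\hat\Phi\leq\overline\Phi$. For small $\delta,\e>0$ set
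\[
\Xi^-=(1-\e)\underline\Phi+\e\hat\Phi-3,\qquad\Xi^+=\overline\Phi-\delta\ell .
\]
We can arrange that $\Xi^+\geq\Xi^-+1$, that $\Xi^-\geq\underline\Phi-4$ on $\{t\leq j\}$, and that $(1-\e)^{n+1}e^{1/T-\e T}>1$.

On approaching $\bar E\setminus E^\circ$, the function $\Xi^+-\hat\Phi$ tends to $+\infty$, while $\Xi^--\hat\Phi\leq C-t_+/2$. So there is a $\Psi$ with $\Psi-\hat\Phi\in C^\infty(\bar E)$ and $\Xi^-+\frac14\leq\Psi\leq\Xi^+-\frac14$. Let $\Theta'$ be an invariant volume form on $\bar E$ equal to $\Theta$ on $\{t\leq j+1\}$. Let $\eta\geq0$ be a cut-off with $\eta=0$ for $t\leq j$ and $\eta=1$ for $t\geq j+1$. For $N,a>0$, Lemma \ref{compact} gives $\Phi=\hat\Phi+\varphi$ with
\begin{equation}\label{pen}
\cM(\Phi)=e^{(N\eta+a)(\Phi-\Psi)}\Theta' .
\end{equation}
We claim that $\Xi^-\leq\Phi\leq\Xi^+$ if $N$ is large, independently of $a$.

At a positive maximum of $\Phi-\Xi^+$ we have $\cM(\Phi)\leq e^{-\delta}\Theta$. But there $\Phi-\Psi\geq\max(\frac14,t-C)$, and $\Theta\leq Ce^{2t_+}\Theta'$. So \eqref{pen} gives $\cM(\Phi)\geq\Theta$, a contradiction.

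Suppose $\Phi<\Xi^-$ somewhere. For small $\delta'>0$, the function $\Phi-\Xi^--\delta'\ell$ has a negative minimum in $E^\circ$, at which $\Phi\leq\Psi-\frac18$. At this point $\Phi'=(\Phi-\e\hat\Phi-\delta'\ell)/(1-\e)$ touches $\underline\Phi$ from above, after adding a constant. So $\omega_{\Phi'}\geq0$ and $\omega_\Phi=(1-\e)\omega_{\Phi'}+\e\hat\omega$ there.

If $t>j+1$, then $\e^{n+1}\hat\omega^{n+1}\leq\cM(\Phi)\leq e^{-N/8}\Theta'$, which fails for large $N$. If $t\leq j+1$, the maximum defining $\underline\Phi$ is attained at some $\sigma\in(0,T)$. The Hessian of $\Phi'-U_\sigma-\sigma t$ in $(t,\sigma)$ is semi-positive, so $\partial_t^2\Phi'>0$. The local Legendre transform of $\Phi'$ touches $U_\sigma+\sigma/T$ from above. By \eqref{Leg} and (i), $\cM(\Phi')\geq e^{1/T}\Theta$. As $X\Phi'\leq T$, our choice of $\e$ gives $\cM(\Phi)>\Theta$, contradicting \eqref{pen}. This proves the claim.

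The claim bounds $|\sup\varphi|$. Letting $a\to0$, we obtain a solution $\Phi_j$ of \eqref{MA} on $\{t<j\}$, with
\[
\Phi_j\leq\overline\Phi+|\ell|,\qquad\Phi_j\geq\sigma t-C_\sigma-4\quad(0\leq\sigma\leq j).
\]
The upper bound is locally integrable on $E$. By the sub-mean value inequality, the $\Phi_j$ are locally uniformly bounded. Convexity in $t$ then gives $X\Phi_j\geq\sigma-C'_\sigma/t$ for $0<t<j$, so Lemma \ref{interior} applies.
\end{proof}

\section{A Calabi-Yau potential on $M\setminus D$}\label{s3}

In this section $(M,D)$ is as in Theorem \ref{thmA}, so $n\geq2$, and $\omega_0$ is a K\"ahler form on $M$. Let $\nu\geq1$ be the degree and $V_0$ the leading coefficient of the polynomial $V(\lambda)=\int_M(\omega_0+\lambda\rho)^n$. Put
\[
q=1+1/\nu,\qquad F(x)=x^q/q .
\]

\begin{prop}\label{CY}
After multiplying $dV$ by a constant, there is $v\in C^\infty(M^\circ)$ with $\omega_v>0$, $\omega_v^n=\mu$ and $v=F(x)+o(x^q)$ as $x\to\infty$.
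\end{prop}

\subsection{Potentials are almost radial}

The plt condition enters only through the next lemma. Write $S_k=\{k\leq x\leq k+1\}$.

\begin{lemma}\label{measure}
The numbers $\mu(S_k)$ are bounded, and $\mu(x\leq R)/R$ has a positive limit. For each $\e>0$ there is a neighbourhood $N$ of $\operatorname{Sing}D$ with $\mu(S_k\cap N)\leq\e$ for all $k$.
\end{lemma}

\begin{proof}
On a log resolution, $\mu$ is finite away from the strict transform of $D$. Near the strict transform $\{z_1=0\}$ we have $x=-\log|z_1|^2-\sum_{i>1}b_i\log|z_i|^2+O(1)$ with $b_i\geq0$. The density of $\mu$ is a smooth positive multiple of $|z_1|^{-2}\prod_{i>1}|z_i|^{2a_i}$ with $a_i>-1$.

Fix $z_2,\dots,z_n$ and use the variable $-\log|z_1|^2$. Then $S_k$ lies in an interval of bounded length. The set $\{x\leq R\}$ has length at most $R+C$, and asymptotic to $R$. All three claims follow by dominated convergence.
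\end{proof}

We normalise $dV$ so that $\mu(x\leq R)=(V_0+o(1))R$. The smooth volume forms
\[
\mu_R=(e^{-x}+e^{-R})^{-1}dV\leq\min(\mu,e^RdV)
\]
then have total mass $(V_0+o(1))R$. For a function $v$, write $\bar v(r)=\max_{\{x\leq r\}}v$. The next lemma is in the spirit of Y.~Li's estimates for Calabi-Yau degenerations \cite{Li}.

\begin{lemma}\label{radial}
Let $v$ be continuous and $\omega_0$-psh near $\{x\leq R\}$, with $|v|\leq AR^q$. Then $\int_{\{x\leq R\}}(\bar v(x)-v)\,d\mu=o(R^{q+1})$ as $R\to\infty$, uniformly in $v$ for fixed $A$.
\end{lemma}

\begin{proof}
Let $k$ be large and $c_k=\max_{\{x=k\}}v$. Extend $(v-c_k)_+$ by zero from $\{x\leq k\}$ to $M$. The result is $\omega_0$-psh and vanishes on a set of volume at least $C^{-1}e^{-k}$. Skoda's inequality gives $\bar v(k)\leq c_k+Ck$.

Near a singular point of $D$, choose coordinates $(z',z'')\in\C^2\times\C^{n-2}$ such that $\{|z'|=1,\ |z''|\leq1\}$ misses $\operatorname{Sing}D$. The sets on which $z''$ and a local equation of $D$ are constant have positive dimension, so the maximum principle applies to them. Hence there is a point $p_k$, outside a fixed neighbourhood $N_0$ of $\operatorname{Sing}D$, with $|x(p_k)-k|\leq C$ and $v(p_k)\geq c_k-C$.

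Let $N\subset N_0$ be as in Lemma \ref{measure}. Near smooth points of $D$ we use coordinates $(\log s,z_2,\dots,z_n)$. In them, $\omega_0$ and the density of $\mu$ are bounded, and transition maps are uniformly bi-Lipschitz. The smooth locus of $D$ is connected. So for large $k$ we can cover $p_k$ and $S_k\setminus N$ by a connected chain of coordinate balls whose triples lie in $\{x\leq k+C_N\}$. The number, radii and overlaps of the balls are controlled independently of $k$.

On these triples, $w=\bar v(k+C_N)-v$ is non-negative and $dd^cw\leq\omega_0$. By the mean value inequality, the integral of $w$ over one of the balls is at most $C_N(1+w(p))$, for any $p$ in that ball. Following the chain from $p_k$, we get
\[
\int_{S_k\setminus N}(\bar v(x)-v)\,d\mu\leq C'_N\big(k+\bar v(k+C_N)-\bar v(k)\big).
\]
The sum over the large integers $k\leq R-C_N$ is at most $C''_N(R^2+AR^q)=o(R^{q+1})$. The rest of $\{x\leq R\}$ has measure at most $\e R+C''_N$.
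\end{proof}

To obtain pointwise bounds, we run Ko\l odziej's iteration \cite{Ko} with an auxiliary equation in place of capacities, as in \cite{GPT}, and track the dependence on $R$.

\begin{lemma}\label{lower}
For each $\beta\geq1$ there are $C,\delta_0>0$ such that the following holds for large $R$. Let $\beta^{-1}\leq\lambda R^{-1/\nu}\leq\beta$ and $\theta=\omega_0+\lambda\rho$. Let $\Omega\subseteq M$ be open, and let $u\in C(\bar\Omega)$ be $\theta$-psh in $\Omega$, with $(\theta+dd^cu)^n\leq2\mu_R$ and $u\geq0$ on $\partial\Omega$. If $\mu_R(u<0)\leq\delta R$ and $\delta\leq\delta_0$, then $u\geq-C\delta^{1/2n}R^q$.
\end{lemma}

\begin{proof}
Let $\Omega_s=\{u<-s\}$ and $\phi(s)=\mu_R(\Omega_s)/R$. Take $s>0$ and $0<r\leq R^q$ with $\phi(s+r)>0$. Let $w$ be continuous and $\theta$-psh on $M$, with $\sup w=0$ and with Monge-Amp\`ere measure proportional to $\mu_R|_{\Omega_{s+r}}$.

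Skoda's inequality for $\omega_0+\rho$ gives $\mu_R(w<-\lambda N)\leq Ce^{R-\alpha N}$ for all $N>0$. So on at least half of $\Omega_{s+r}$, measured by $\mu_R$, we have $w\geq-K$, where $K=CR^q\phi(s+r)^{-1/2n}\geq r$. The set $\{u<(r/K)w-s\}$ contains this half and lies in $\Omega_s$. By the comparison principle, $(r/K)^nV(\lambda)\leq4R\phi(s)$. As $V(\lambda)\geq C^{-1}R$, this reads
\[
r^{2n}\phi(s+r)\leq(CR^q)^{2n}\phi(s)^2 .
\]
Successive steps $r_k=CR^q(2^{1-k}\delta)^{1/2n}$, $k\geq0$, improve the bound for $\phi$ from $2^{-k}\delta$ to $2^{-k-1}\delta$. Hence $u\geq-\sum r_k$.
\end{proof}

\subsection{Passing to a smaller scale}

Fix $A\geq4$ and $\kappa>0$ with $A\kappa+2\kappa^{1/\nu}<1/A$. We say that a smooth $\omega_0$-psh function $v$ near $\{x\leq R\}$ has property $(H_R)$ if
\[
\mu_{R/A}\leq\omega_v^n\leq\mu,\qquad\bar v(2)=0,\qquad|v|\leq AR^q,\qquad v\geq R^q/A\ \text{ on }\{x=R\}.
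\]

\begin{lemma}\label{improve}
If $v$ has property $(H_R)$, then $|v-F(x)|=o(R^q)$ on $\{x\leq\kappa R\}$ as $R\to\infty$, uniformly in $v$. Moreover, $v>0$ on $\{\kappa R\leq x\leq R\}$ for large $R$.
\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence of any sequence with $R\to\infty$. Let $\lambda r+c$ be the chord of $\bar v$ over $[r_1,r_2]\subset[2,R]$. Extend $(v-\lambda x-c)_+$ by zero from $\{r_1\leq x\leq r_2\}$. The result is $(\omega_0+\lambda\rho)$-psh on $M$ and vanishes on $\{x<2\}$, so it is at most $C(1+\lambda)$.

Thus the monotone functions $R^{-q}\bar v(\max(2,R\xi))$ subconverge to a convex non-decreasing function $f$ on $[0,1]$, locally uniformly on $[0,1)$. It satisfies $0\leq f(\xi)\leq A\xi$. For a function $b$ of $\xi$, write $b_R=R^qb(x/R)$. Lemma \ref{radial} gives
\begin{equation}\label{inmeas}
\mu(|v-f_R|>\e R^q)=o(R)\qquad\text{for all }\e>0 .
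\end{equation}

\emph{Upper bound for $f'$.} Let $0<\xi\leq\kappa$ and $0<\beta\leq2\kappa^{1/\nu}$, and suppose $f'_-(\xi)>\beta$. Let $l$ be the line of slope $\beta$ through $(\xi,f(\xi))$, and put $b=\max(l,l(\xi-\e))$. For small $\e$ we have $f<b$ on $[0,\xi)$, $f>b$ on $(\xi,1]$ and $b(1)<1/A$. So $\{v<b_R\}$ is relatively compact in $\{x<R\}$ and contains $\{x\leq(\xi-\e/2)R\}$. By \eqref{inmeas}, its $\mu$-measure is at most $(V_0\xi+o(1))R$.

Put $\lambda=\beta R^{1/\nu}$. Since $b_R-\lambda x$ is constant near $D$, the measure $\omega_{b_R}^n$ has total mass $V(\lambda)$. On $\{x>(\xi-\e/2)R\}$ it equals $(\omega_0+\lambda\rho)^n$, which has mass $o(V(\lambda))$ there. The comparison principle yields $\beta^\nu\leq\xi$. Hence $f'_-(\xi)\leq\xi^{1/\nu}$ on $(0,\kappa]$.

\emph{Uniform convergence.} For $0<\xi\leq\kappa$ and $\e>0$, let $l$ be the line of slope $f'_-(\xi)+\e$ through $(\xi,f(\xi)-2\e)$. Then $l\leq f-\e$ and $l(1)<1/A$. By \eqref{inmeas} and Lemma \ref{lower} for $u=v-l_R$,
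\begin{equation}\label{lines}
v\geq l_R-o(R^q)\qquad\text{on }\{x\leq R\}.
\end{equation}
As $v\leq\bar v(x)$, it follows that $v-f_R=o(R^q)$ uniformly on $\{x\leq\kappa R\}$.

\emph{Lower bound for $f'$.} Let $0<\xi<\kappa$ and $\beta>f'_+(\xi)$, and let $l$ be the line of slope $\beta$ through $(\xi,f(\xi))$. For small $\e$, the function $\max(v,l_R)$ equals $v$ on $\{x\leq(\xi-\e)R\}$ and $l_R$ near $\{x=(\xi+\e)R\}$. Continue it by $l_R$. Its total Monge-Amp\`ere mass $V(\beta R^{1/\nu})$ is at least $\mu_{R/A}(x<(\xi-\e)R)$. Hence $\beta^\nu\geq\xi$.

Therefore $f=F$ on $[0,\kappa]$. The last assertion is \eqref{lines} with $\xi=\kappa$.
\end{proof}

\subsection{Proof of Proposition \ref{CY}}

For large $T$ choose $a$ with $\mu_a(M)=V(T)$, so that $a\sim T^\nu$. By Yau's theorem \cite{Y78}, there is a K\"ahler form $\omega_T=\omega_0+T\rho+dd^cw_T$ on $M$ with $\omega_T^n=\mu_a$. Skoda's inequality gives $\mu_a(w_T<\sup w_T-Ca^q)\leq1$. Lemma \ref{lower} with $\Omega=M$ then bounds the oscillation of $w_T$ by $C'a^q$.

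Normalise $v_T=w_T+Tx$ by $\bar v_T(2)=0$, so that $|w_T|\leq C_1a^q$. Let $R=(C_1+2)a$. Then $v_T\geq a^q$ on $\{x\geq R\}$, and $v_T$ has property $(H_R)$ for some $A$ independent of $T$. By Lemma \ref{improve}, $(H_R)$ implies $(H_{\kappa R})$ as long as $R$ exceeds a fixed constant. Applying the lemma at all scales $\kappa^kR$, we find that $v_T\geq-C$ on $M^\circ$ and that, for every $\e>0$,
\[
|v_T-F(x)|\leq\e x^q+C_\e\qquad\text{on }\{x\leq\kappa R\}.
\]
The constants do not depend on $T$.

We have $\Ric(\omega_T)=\rho+dd^c\log(e^{-x}+e^{-a})\geq0$. So $S=\tr_{\omega_T}\omega_0$ satisfies $\Delta\log S\geq-CS$ by Chern-Lu, and $\Delta v_T=n-S$ on $M^\circ$. The function $\log S-(C+1)v_T$ tends to $-\infty$ along $D$, and $S$ is bounded at its maximum. Thus $S\leq C'e^{(C+1)v_T}$. The Evans-Krylov and Schauder estimates now give a smooth subsequential limit $v$ with the required properties. \qed

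\section{Existence of solitons}\label{s4}

We return to the setting of Theorem \ref{thmB}; Theorem \ref{thmA} is the case $E=K_M$. For small $\e>0$, the class $[\omega_0+\e\rho]$ contains a K\"ahler form $\omega_0+\e\rho+dd^cu$ on $M$. Apply Proposition \ref{CY} to it and add $\e x+u$ to the solution. This gives $v$ with $\omega_v>0$, $\omega_v^n=\mu$ and $v=F(x)+o(x^q)$. It remains to construct the function $U$ of Proposition \ref{criterion}.

\subsection{Averaging truncations}

Put $y=x^{1/\nu}\geq1$. For $a\geq0$, the psh function $l_a=ax-a^{\nu+1}/(\nu+1)$ is tangent to $F(x)$ at $y=a$. Choose a continuous non-decreasing $e(a)=o(a^{\nu+1})$, constant on $[0,1]$, with $e(a)\geq2+\sup_{\{y\leq a\}}|v-F|$ for $a\geq1$. Define
\[
\phi_a=\begin{cases}\rmax(v,l_a+e(a)),&y\leq a,\\ l_a+e(a),&y\geq a,\end{cases}
\qquad
\phi^0_a=\begin{cases}F(x),&y\leq a,\\ l_a,&y\geq a.\end{cases}
\]
Then $\phi_a$ is smooth and $\omega_0$-psh, $\phi_a\geq l_a$ and $|\phi_a-\phi_a^0|\leq2e(a)$. Since $F-l_a\geq C^{-1}a^{\nu+1}$ for $a\geq2y$, there is a constant $b\geq2$ such that $\phi_a=v$ wherever $a\geq by$.

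Let $p=n+3$. Let $k$ be the probability density on $(0,\infty)$ with $\int_s^\infty k=(1+(s/s_0)^p)^{-1}$, where $s_0$ is chosen so that $k$ has mean $1$. Then $k(s)$ is comparable to $\min(s^{p-1},s^{-p-1})$. The densities $k_\sigma(a)=k(a/\sigma)/\sigma$ satisfy $|\partial_\sigma^jk_\sigma|\leq C\sigma^{-j}k_\sigma$ for $j=1,2$. Put
\[
W_\sigma=\int_0^\infty\phi_a\,k_\sigma(a)\,da .
\]
This function is smooth for $\sigma>0$. It tends locally uniformly to $e(0)$ as $\sigma\to0$, and to $v$ as $\sigma\to\infty$. Keeping only the terms with $a\geq by$, we obtain
\begin{equation}\label{volW}
\omega_{W_\sigma}^n\geq e^{-\Gamma}\mu,\qquad\Gamma=n\log\big(1+(by/s_0\sigma)^p\big).
\end{equation}

\begin{lemma}\label{West}
We have $\dot W\leq x+C$ and
\[
I:=\dot W-\Gamma-\log(1+|\ddot W|)\geq-C\sigma^{-1/2}(1+\sigma)^{-1}.
\]
\end{lemma}

\begin{proof}
The corresponding average $W^0$ of the $\phi_a^0$ satisfies
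\[
\dot W^0=\int_0^{y/\sigma}s(x-\sigma^\nu s^\nu)k(s)\,ds,\qquad\ddot W^0=-\nu\sigma^{\nu-1}\int_0^{y/\sigma}s^{\nu+1}k(s)\,ds .
\]
In particular $\dot W^0\leq x-c\min(x,\sigma^\nu)$. Here $c$ denotes small positive constants.

Suppose first that $y\geq\sigma$. Then $\dot W^0\geq cx$ and $|\ddot W^0|\leq Cx$. As $\phi_a-\phi_a^0=e(0)$ for $a\leq1$, we have
\[
|\partial_\sigma^j(W-W^0)|\leq C\sigma^{-j}\int_1^\infty e(a)k_\sigma(a)\,da,\qquad j=1,2 .
\]
The right-hand side is bounded for bounded $\sigma$, and is $o(\sigma^{\nu+1-j})$ as $\sigma\to\infty$. This gives $\dot W\leq x+C$. Since $\sigma^\nu\leq x$, it also gives $I\geq0$ for large $\sigma$, and $I\geq-C(1+|\log\sigma|)$ for the remaining $\sigma$.

Suppose now that $r=y/\sigma\leq1$. Then $\dot W^0\geq cr^py^{\nu+1}/\sigma$, $|\ddot W^0|\leq Cr^py^{\nu+1}/\sigma^2$ and $\Gamma\leq Cr^p$. As $\phi_a-\phi_a^0=v-F$ for $a\geq by$, we have
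\[
|\partial_\sigma^j(W-W^0)|\leq Cr^pe(by)\sigma^{-j}.
\]
Since $e(by)=o(y^{\nu+1})$, we again get $\dot W\leq x+C$. For bounded $\sigma$, $I$ is bounded. For large $\sigma$ we get $I\geq r^p(cy^{\nu+1}/\sigma-C)$. This is negative only if $y^2\leq C'\sigma$, and then $r^p\leq C''\sigma^{-2}$.
\end{proof}

\subsection{Proof of Theorems \ref{thmA} and \ref{thmB}}

For large constants $K$ and $K'$, set
\[
U_\sigma=W_\sigma-\sigma x-\sigma^2/2+g(\sigma),\qquad g(\sigma)=2K\arctan\sqrt\sigma-K' .
\]
Then $\dot g=K\sigma^{-1/2}(1+\sigma)^{-1}$ and $0\leq-\ddot g\leq3\dot g/(2\sigma)$. We have $e^{\dot g/2}\geq1-\ddot g$. This is clear for $\sigma\geq3$. For $\sigma\leq3$ and $K$ large, it follows from $e^{\dot g/2}\geq1+\dot g^3/48$. Lemma \ref{West} gives $I\geq-\dot g/2$ for large $K$. By \eqref{volW},
\[
\frac{e^{\sigma+\dot U}\omega_W^n}{dV}\geq e^{\dot W+\dot g-\Gamma}\geq(1+|\ddot W|)(1-\ddot g)\geq-\ddot U .
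\]
Since $\omega_0+\sigma\rho+dd^cU_\sigma=\omega_{W_\sigma}$, this is condition (i) of Proposition \ref{criterion}.

Integrating $\dot W\geq-\dot g/2$ from $\sigma$ to $\infty$ gives $W_\sigma\leq v+C$. Also $W_\sigma\geq\sigma x-C_\sigma$, because $\phi_a\geq l_a$. So (ii) holds for large $K'$. Finally,
\[
\dot g/2-x-\sigma\leq\dot U\leq C-\sigma+\dot g .
\]
This gives (iii). As $U_0$ is constant, it also shows that $U$ is bounded above. Proposition \ref{criterion} finishes the proof. \qed

\subsection{Examples}

\begin{example}[Weak Fano manifolds]
Let $-K_M$ be nef and big, with $2\leq n\leq4$. The anticanonical model $M'$ is a Gorenstein canonical Fano variety, and $(M',D')$ is plt for general $D'\in|-K_{M'}|$. This is classical for $n=2$; for $n=3,4$ see \cite[Theorems 5.1 and 5.2]{Ka}. The divisor $D'$ is connected and normal. Since $M\to M'$ is crepant, its pull-back $D$ has no exceptional component, and $(M,D)$ is plt. So Theorem \ref{thmA} applies.

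By \cite{HS}, the same holds for $n=5$ if $D'$ is reduced. Singular divisors cannot be avoided, as some Fano fourfolds have no smooth anticanonical divisor \cite{HV}.
\end{example}

\begin{example}[Calabi-Yau fibrations]
If $-K_M$ is globally generated and $c_1(M)^2\neq0$, Bertini's theorem gives a smooth connected $D$. For instance, $M$ can be any smooth hypersurface of bidegree $(a,k+1)$ in $\PP^l\times\PP^k$, with $1\leq a\leq l$ and $k,l\geq2$. Here $K_M$ is not a resolution of a cone.
\end{example}

\begin{example}[Vector bundles]
Let $E^*$ be globally generated of rank $m\geq2$, with $\det E=K_B$ and $c_1(B)\neq0$. Then $-K_{\PP(E)}=\mathcal O(m)$ is globally generated and has non-zero square, so Theorem \ref{thmB} applies. This includes $E=T^*B$ for every flag variety $B$. The case $B=\PP^d$ appears in \cite{Sch1}.
\end{example}

\section{A canonical bundle without solitons}\label{s5}

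We now prove Theorem \ref{thmC}. The construction depends on a large integer $r$ with $60\mid r+1$. The letter $C_0$ denotes \emph{absolute} constants. Constants $C$ may depend on $r$ and on the soliton, but not on the levels $\sigma$ and $T$.

\subsection{The manifold}

Let $G\subset SU(2)$ be the binary icosahedral group. It has order $120$, acts freely on $\C^2\setminus0$, and has invariants $f_{12},f_{20}$ of the indicated degrees with no common factor. Let $f$ be a product of $(r+1)/60$ general members of the pencil $\langle f_{12}^5,f_{20}^3\rangle$, scaled so that $\max_{|z|=1}|f|=1$. It has no multiple factor. Put $h=1+f$. The curve $\{h=0\}$ has a smooth closure $H\subset\PP^2$, transverse to the line at infinity $\{z_0=0\}$.

In the bundle $\PP(\mathcal O\oplus\mathcal O(2)^{\oplus(r-1)})$ over $\PP^2$, consider the hypersurface
\[
Z_0:\qquad y_1^r+\dots+y_{r-1}^r=z_0^{r-1}(z_0^{r+1}+f)\,y_0^r .
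\]
By adjunction, $-K_{Z_0}$ is the pull-back of $\mathcal O(3+2(r-1)-2r)=\mathcal O(1)$.

\begin{lemma}\label{Z}
$Z_0$ has a projective $G$-equivariant crepant resolution $Z$, which is an isomorphism over $\C^2$. We have $b_1(Z)=0$, and $H^2(Z,\mathbb R)$ is spanned by $\{y_0=0\}$ and divisors lying over $\{z_0=0\}$. There are no non-zero holomorphic vector fields on $Z$.
\end{lemma}

\begin{proof}
$Z_0$ is singular exactly along the curve $\{y_1=\dots=y_{r-1}=z_0=0\}$. Near it, the equation is $\sum y_i^r=z_0^{r-1}\tilde h$, where $\tilde h$ is a unit or a further coordinate. The curve has codimension $r$ and multiplicity $r-1$, so its blow-up is crepant.

The $z_0$-chart is smooth. In the chart $y_1=a$, $y_i=ab_i$, $z_0=ac$, the equation is $ab=c^{r-1}\tilde h$ with $b=1+\sum b_i^r$. The singular locus is $\{a=b=c=0\}$, and $b$ is a coordinate along it. Blowing it up is crepant and lowers the exponent of $c$ by two. As $r-1$ is even, we end with the smooth equation $ab=\tilde h$. Each centre is the whole singular locus, so $G$ lifts.

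The complement of the listed divisors is $\{\sum y_i^r-f(z)=1\}\subset\C^{r+1}$. This is the Milnor fibre of an isolated weighted homogeneous singularity, so it is $(r-1)$-connected. The topological claims follow.

The projection $Z\to\PP^2$ is the anticanonical map. So a vector field descends to $\PP^2$ and is tangent to $H$, which is a component of the discriminant. Since $H$ has genus at least two, the field downstairs is zero. The general fibre is a Fermat Calabi-Yau hypersurface, which has no vector fields.
\end{proof}

Next, $G$ acts freely on some abelian variety $A$. Indeed, for $g\neq1$ choose an embedding $\iota$ of $\langle g\rangle$ in an elliptic curve. Let $A_g$ consist of the maps $\phi$ from $G$ to this curve with $\phi(g\gamma)=\phi(\gamma)+\iota(g)$. Then $G$ acts on $A_g$ by right translation, and $g$ has no fixed point. Take $A=\prod A_g$. We define
\[
\tilde M=A\times Z,\qquad M=\tilde M/G,\qquad n=\dim M .
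\]
The form $\rho=dd^c\log(1+|z|^2)$ descends to $M$ and represents $2\pi c_1(M)$. By Yau's theorem, it is the Ricci form of a metric in every K\"ahler class.

Assume from now on that $K_M$ carries a non-trivial complete steady gradient K\"ahler-Ricci soliton, and let $\omega$ be its lift to $E=K_{\tilde M}$. We use the theorem of B.-L.~Chen \cite{Ch} that complete steady gradient solitons have non-negative scalar curvature. By Hamilton's identity, their vector field is then bounded.

\begin{lemma}
After scaling $\omega$ and applying a $G$-equivariant automorphism of $E$, we have $\omega=\omega_\Phi$. Here $\omega_0=\omega|_{\tilde M}$, and $\Phi$ is a $G$-invariant solution of \eqref{MA} with $\Phi|_{\tilde M}=0$ and $X\tau\leq1$.
\end{lemma}

\begin{proof}
The soliton field is tangent to the zero section, since $H^0(K_{\tilde M})=0$. Being a gradient, it has a zero there. By Lemma \ref{Z}, it vanishes on $\tilde M$. The associated Killing field thus rotates the normal bundle at a constant non-zero rate. The two fields generate a $\C^*$-action which commutes with $G$, fixes $\tilde M$, and has normal weight one.

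By local linearisation, the open set $E_0$ of points $e$ with $\lim_{\lambda\to0}\lambda e\in\tilde M$ is canonically isomorphic to the normal bundle $K_{\tilde M}$. The sections of $-K_{\tilde M}$ define a proper map $w:E\to\C^3$ with zero fibre $\tilde M$. The Laurent coefficients of $\lambda\mapsto w(\lambda e)$ in degrees $\leq0$ vanish for $e\in E_0$, and hence for all $e$. So $E_0=E$, and we may assume that the action is the standard one.

After scaling, $\Ric(\omega)=c\mathcal L_X\omega$ with $c=\pm1$. We have $\mathcal L_X\omega=dd^c\tau$, where the moment map $\tau$ vanishes on $\tilde M$. Then $\Phi=\int_{-\infty}^t\tau\,dt$ satisfies $\omega=\omega_\Phi$. The function $\log(e^{c\tau}\omega^{n+1}/\Theta)$ is pluriharmonic and $S^1$-invariant, hence constant, and we absorb it in $dV$. The scalar curvature is a positive multiple of $c\Delta\tau=c-X\tau$. So $c=1$ and $X\tau\leq1$.
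\end{proof}

\subsection{The K\"ahler quotients}

From now on $x=\log|z|^2$ and $L=\log(4+|z|^2)$, so that $|h|^2\leq e^{(r+1)L}$. Let $\tilde M^\circ$ be the part of $\tilde M$ over $\C^2\setminus H$. The substitution $y_i=h^{1/r}y_i'$, $i\geq1$, shows that it is a flat bundle with finite monodromy. Its fibre $Y$ is the product of $A$ and the Fermat hypersurface. Let $\omega_Y$ be the Ricci-flat form in $[\omega_0|_Y]$, extended to $\tilde M^\circ$ by the flat structure.

There are a $G$-invariant function $\eta$ and a constant $N\geq0$ with
\begin{equation}\label{eta}
\omega_0=\omega_Y+dd^c\eta,\qquad N\log|h|^2-C_1L\leq\eta\leq C_1L\qquad\text{on }\tilde M^\circ .
\end{equation}
Indeed, by Lemma \ref{Z}, over $\C^2$ the form $\omega_0$ is the sum of a flat form on $A$, a multiple of $dd^c\log\sum_{i\geq0}|y_i|^2$, and $dd^c$ of a function that is $O(L)$. Passing to $y_i'$ and then to $\omega_Y$ changes the potential by $O(1+|\log|h||)$. Adding a large multiple of the pluriharmonic function $\log|h|^2$ and averaging over $G$ gives \eqref{eta}.

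Over $\C^2$, the bundle $K_{\tilde M}$ is trivialised by the residue form, which equals $h^{-1/r}dz_1\wedge dz_2\wedge\Omega_Y$ in flat coordinates. Let $\ell=t-\log(1+|z|^2)+\mathrm{const}$, a pluriharmonic function. We take determinants and volumes with respect to $\omega_Y+dd^c|z|^2$ on $\tilde M^\circ$, adding $\sqrt{-1}\partial\ell\wedge\bar\partial\ell$ on $E$. For the right constant, $\Psi=\Phi+\eta$ satisfies
\begin{equation}\label{flat}
e^{X\Psi}\det(\omega_Y+dd^c\Psi)=e^\ell|h|^{-2/r}.
\end{equation}

For a positive current, $\det$ refers to its absolutely continuous part. For solutions given by Ko\l odziej's theorem it is at least the prescribed density, by smooth approximation and the concavity of $\det^{1/n}$.

Let $\cP_\sigma$ be the set of $\omega_Y$-psh functions $P$ on $\tilde M^\circ$ with $P-\eta-\sigma L$ bounded above. For such $P$, the function $P-\eta+\sigma\ell$ extends to an $\omega_0$-psh function on $E$. Moreover, $\omega_Y+dd^cP$ extends to a positive current in the K\"ahler class $[\omega_0+\sigma\rho]$. By \cite{Bo}, the integral of its determinant is bounded by the volume of this class:
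\begin{equation}\label{mass}
\int\det(\omega_Y+dd^cP)\leq C(1+\sigma)^2 .
\end{equation}

Define
\[
u_\sigma=\inf_\ell(\Psi-\sigma\ell)+\sigma^2/2 .
\]
We do not know that $\tau$ is proper. So let $\Omega_\sigma\subset\tilde M^\circ$ be the open set of fibres on which $\tau$ exceeds $\sigma$ somewhere. If it is non-empty, then $u_\sigma\in\cP_\sigma$ by Kiselman's minimum principle. On $\Omega_\sigma$ the function $u_\sigma$ is smooth, and $X\tau=1/(1-\ddot u)$. As in \eqref{Leg},
\[
\det(\omega_Y+dd^cu_\sigma)=(1-\ddot u)e^{-\dot u}|h|^{-2/r}=e^{-\sigma}|h|^{-2/r}\partial_\sigma e^\ell .
\]
On a fibre where $\tau$ is bounded, the $\sigma$-integral of this expression diverges. By \eqref{mass} and Fubini's theorem, each $\Omega_\sigma$ has full measure.

Since $X\tau\leq1$, the function $u$ is concave in $\sigma$, and $u_0=\eta$. Hence $(u_\sigma-\eta)/\sigma$ is non-increasing, and almost everywhere
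\begin{equation}\label{sub}
\det(\omega_Y+dd^cu_\sigma)\geq e^{-(u_\sigma-\eta)/\sigma}|h|^{-2/r}.
\end{equation}

Let $\hat u_\sigma$ be the average of $u_\sigma$ over the fibres $Y$. It extends to a $G$-invariant psh function on $\C^2$, and $\hat u_\sigma-(\sigma+C_1)L$ is bounded above. Its mean $m_\sigma(x)$ over the sphere $\{\log|z|^2=x\}$ is convex, with $0\leq m_\sigma'\leq\sigma+C_1$.

By Jensen's formula, $\log|h|^2$ has the same spherical mean as $\log_+|f|^2$. For a unit linear form $l$, the mean of $\log|l|^2$ on the unit sphere is $-1$. Factoring $f$, we get
\begin{equation}\label{hmean}
(r+1)(x-1)_+\leq\text{mean of }\log|h|^2\leq(r+1)x_+ .
\end{equation}
The next lemma expresses the instability of $M$ along $\{z_0=0\}$.

\begin{lemma}\label{unstable}
There is a $C$ such that, with $a_\sigma=1-1/r-C/\sigma$, we have
\[
m_\sigma(x)/\sigma\geq a_\sigma x-2\log(4\sigma/r)\qquad\text{for }x\geq0\text{ and all large }\sigma .
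\]
\end{lemma}

\begin{proof}
The determinant in \eqref{sub} is at most the product of the determinants of its horizontal and vertical blocks. The vertical one has fibre average at most $1$, so its logarithm has average at most $0$. Average the logarithm of \eqref{sub} over $Y$ and over $U(2)$, and use the concavity of $\log\det$. The complex Hessian of $m_\sigma(\log|z|^2)$ has determinant $m_\sigma'm_\sigma''e^{-2x}$. With \eqref{eta} and \eqref{hmean}, we obtain
\[
m_\sigma'm_\sigma''\geq\tfrac12e^{-w}\quad\text{for almost all }x>0,\qquad w=m_\sigma/\sigma-a_\sigma x .
\]
For large $\sigma$, the convex function $w$ satisfies $w'\leq2/r$ and $w''\geq e^{-w}/4\sigma^2$. So $e^{-w}$ is integrable on $[0,\infty)$, and $w$ attains its minimum on this interval at some $x_0$. Then
\[
\frac2r\geq\int_{x_0}^\infty\frac{e^{-w}}{4\sigma^2}\,dx\geq\frac r2\cdot\frac{e^{-w(x_0)}}{4\sigma^2},
\]
which is the claim.
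\end{proof}

\subsection{Two auxiliary estimates}

The first estimate is a soliton analogue of the smoothing estimates for the K\"ahler-Ricci flow in \cite{GZ2} and \cite{DL}. Completeness takes the place of a condition at infinity.

\begin{lemma}\label{smoothing}
Let $0<\sigma<T$, $d=T-\sigma$ and $k\geq1$. Let $P_0\in\cP_\sigma$ and $P_1\in\cP_T$, with $P_1\leq u_T$. Suppose that almost everywhere, for all $s\in[0,1]$,
\[
\det\big(\omega_Y+dd^c(sP_0+(1-s)P_1)\big)\geq s^ke^{(P_0-P_1)/d}|h|^{-2/r}.
\]
Then $u_\sigma\geq P_0-kd-2$.
\end{lemma}

\begin{proof}
Define an increasing function $y(s)$ on $[0,1)$ by $e^{-y(s)/d}=d\cdot\int_s^1a^ke^{-ad}\,\mathrm da$. Put $\kappa(y)=\int_0^1(y-y(s))_+\,\mathrm ds$. Then $\kappa$ is convex, $0\leq\kappa'<1$, and $\kappa=0$ for $y\leq y(0)$. For $y>y(0)$, the derivative $s=\kappa'$ satisfies $d^2s^ke^{-sd}\kappa''=e^{-y/d}$. Moreover, $e^{-y(s)/d}\geq s^ke^{-sd}(1-e^{-(1-s)d})$, which gives
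\begin{equation}\label{young}
\kappa(y)\geq y-\int_0^1y(s)\,\mathrm ds\geq y-d^2/2-kd-2 .
\end{equation}

Now set
\[
y=P_0-P_1-(\ell-T)d,\qquad\underline\Psi=P_1+T\ell-T^2/2+\kappa(y).
\]
This is a convex non-decreasing function of $P_1+T\ell$ and $P_0+\sigma\ell$, and it commutes with adding a common constant. So $\underline\Psi-\eta$ is $\omega_0$-psh on $E$. We have $X\underline\Psi=T-sd$. Almost everywhere on $\{\kappa(y)>0\}$, the chain rule and the hypothesis give
\[
e^{X\underline\Psi}\det(\omega_Y+dd^c\underline\Psi)\geq e^{T-sd}d^2\kappa''s^ke^{(P_0-P_1)/d}|h|^{-2/r}=e^\ell|h|^{-2/r}.
\]
The distribution $\Delta_X(\underline\Psi-\Psi)$ is a measure on $E$ with non-negative singular part. By \eqref{flat} and the inequality $\tr(\,\cdot-\mathrm{Id})\geq\log\det$, its density is non-negative on $\{\kappa(y)>0\}$.

Since $P_1\leq u_T$, the locally bounded function $w=(\underline\Psi-\Psi)_+$ satisfies $w\leq\kappa(y)\leq(y-y(0))_+$. Kato's inequality therefore gives $\Delta_Xw\geq0$ on $E$. Integrating first in $\ell$, we bound $\int w^2\Theta$ by a multiple of $\int e^{(P_0-P_1)/d}|h|^{-2/r}$. This is finite by the hypothesis for $s=1$ and \eqref{mass}.

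As in Yau's $L^2$ Liouville theorem \cite{Y76}, we have $\int\zeta^2|\nabla w|^2\Theta\leq4\int w^2|\nabla\zeta|^2\Theta$ for all cut-offs $\zeta$. By completeness, $w$ is constant. As $\int\Theta=\infty$, it is zero. Thus $\Psi\geq\underline\Psi\geq P_0+\sigma\ell-\sigma^2/2-kd-2$, by \eqref{young}.
\end{proof}

The second estimate is where the group $G$ is needed. Let $d\lambda$ be Lebesgue measure on $\C^2$.

\begin{lemma}\label{ico}
Let $\phi\leq3L+O(1)$ be a $G$-invariant psh function on $\C^2$, with spherical mean $\bar\phi$. Then $\int_{\{a\leq x\leq a+1\}}e^{-\phi}d\lambda\leq C_0e^{2a-\bar\phi(a)}$ for all $a\in\mathbb R$.
\end{lemma}

\begin{proof}
By scaling we may assume $a=0$ and $\bar\phi(0)=0$. Such $\phi$ form a compact family in $L^1_{\rm loc}$. Normalise Lelong numbers so that $\log|z|^2$ has Lelong number $1$ at the origin.

For $p\neq0$, the function $\log(|f_{12}-f_{12}(p)|^2+|f_{20}-f_{20}(p)|^2)$ defines a current of degree $20$ on $\PP^2$. It has finitely many poles, including the $120$ points of the orbit of $p$. Intersecting it with the current of degree $3$ defined by $\phi$, we see that the Lelong number of $\phi$ at $p$ is at most $60/120<1$. By Skoda's theorem, $e^{-\phi}$ is locally in $L^{3/2}$ away from $0$. By \cite[Main Theorem 0.2]{DK}, the integral over the shell is continuous on our compact family, hence bounded.
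\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

Define
\[
S(T)=m_T(0)/T+2\log(4T/r).
\]
Lemma \ref{unstable} and the monotonicity of $(u_\sigma-\eta)/\sigma$ give $0\leq S(T)\leq C\log T$ for large $T$. We shall prove that for all large $T$,
\begin{equation}\label{drop}
S(T/3)\geq S(T)+4\log r-C_0 .
\end{equation}
If $r$ was chosen with $4\log r\geq C_0+1$, then $S(3^jT)\leq S(T)-j$ for all $j$. This contradicts $S\geq0$ and proves the theorem.

\emph{Step 1: an integral bound.} Put $\xi=S(T)/a_T$ and $z'=e^{-\xi/2}z$, and let
\[
\psi=\frac{\hat u_T-m_T(0)}{T},\qquad Q=e^{-3\psi/2}|h|^{-2/r}e^{(1+1/r)\xi}.
\]
By Lemma \ref{unstable}, the spherical mean of $\psi$ is at least $a_T(x-\xi)_+$ for $x\geq0$. For $x\leq0$ it is at least $(1+C_1/T)x$. By \eqref{hmean}, the mean of $-\log Q$ is therefore at least $2.4(x-\xi)-2$ for $x\geq\xi$, and at least $1.6(x-\xi)-2$ for $x\leq\xi$.

Apply Lemma \ref{ico} to $-1.1\log Q$ and sum over shells. Since $1.1\cdot2.4>2.5$ and $1.1\cdot1.6<2$, we get
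\begin{equation}\label{Qint}
\int_{\C^2}Q^{1.1}(1+|z'|^2)^{1/2}\,d\lambda(z')\leq C_0 .
\end{equation}

\emph{Step 2: removing the fibres.} Constants coming from $Y$ depend on $r$, so we first smooth over the short interval $d=\sqrt T$. Let
\[
J=\exp\big((\hat u_T-u_T)/d-3\psi/2+1.1L\big).
\]
The form $dV$ has density comparable to $e^{-L}|h|^{-2/r}$. For large $T$, Skoda's inequality on $Y$ and \eqref{Qint} give
\[
\int_{\tilde M}J^{1.1}dV\leq C\int_{\C^2}Q^{1.1}e^{L/2}d\lambda(z)\leq Ce^{5\xi/2}\leq T^C .
\]
Apply Ko\l odziej's theorem to a multiple of $(1+J/\|J\|_{L^{1.1}})dV$. It gives an $\omega_0$-psh function $\chi_1$ on $\tilde M$ with $-C\leq\chi_1\leq0$ and $\omega_{\chi_1}^n\geq T^{-C}J\,dV$. Put $P_1=u_T$ and
\[
P_0=m_T(0)+(T-\tfrac32d)\psi+\eta+C_1L+\chi_1-C_2d\log T .
\]
For large $T$ we have $P_0\in\cP_{T-d}$ and $\omega_Y+dd^cP_0\geq\omega_{\chi_1}$. Moreover, $e^{(P_0-P_1)/d}\leq T^{-C_2}Je^{-L}$. So Lemma \ref{smoothing} applies with $k=n$ if $C_2$ is large. By \eqref{eta}, it yields
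\begin{equation}\label{step2}
u_{T-d}\geq m_T(0)+(T-\tfrac32d)\psi+N\log|h|^2-\e_T,\qquad\e_T=C\sqrt T\log T .
\end{equation}

\emph{Step 3: smoothing on the base.} By \eqref{Qint}, the function $Q(1+|z'|^2)^{3.1}$ has $L^{1.1}$ norm at most $C_0$ for the Fubini-Study volume in the variable $z'$. Ko\l odziej's theorem on $\PP^2$ gives a psh function $\chi$ on $\C^2$ with
\[
|\chi-\log(1+|z'|^2)|\leq C_0,\qquad\det\Big(\frac{\partial^2\chi}{\partial z_i\partial\bar z_j}\Big)\geq C_0^{-1}e^{-2\xi}Qe^{\chi/10}.
\]
Let $d'=2T/3-d$, so that $T-\frac32d=\frac32d'$ and $T-d-d'=T/3$. Now let $P_1\in\cP_{T-d}$ be the right-hand side of \eqref{step2}, and put
\[
P_0=m_T(0)+d'(\chi/10+K)+N\log|h|^2-\e_T\in\cP_{T/3}.
\]
Then $(P_0-P_1)/d'=\chi/10+K-3\psi/2$. Both functions are pulled back from $\C^2$, so
\[
\det\big(\omega_Y+dd^c(sP_0+(1-s)P_1)\big)\geq C_0^{-1}s^2T^2e^{-(1-1/r)\xi}e^{\chi/10-3\psi/2}|h|^{-2/r}.
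\]
Lemma \ref{smoothing} thus applies with $k=2$ and
\[
K=2\log T-(1-1/r)\xi-C_0=2\log T-S(T)-C_0+o(1).
\]
Averaging its conclusion over $\{x=0\}$ gives $m_{T/3}(0)\geq m_T(0)+d'(K-C_0)-\e_T$. Since $K=O(\log T)$, we obtain for large $T$
\begin{align*}
S(T/3)&\geq3m_T(0)/T+2K+2\log(T/r)-C_0\\
&\geq3S(T)-4\log(T/r)+4\log T-2S(T)-C_0 .
\end{align*}
This is \eqref{drop}. \qed

\begin{thebibliography}{GPT}

\bibitem[AC]{AC} V. Apostolov and C. Cifarelli, \emph{Hamiltonian $2$-forms and new explicit Calabi-Yau metrics and gradient steady K\"ahler-Ricci solitons on $\C^n$}, arXiv:2305.15626.

\bibitem[BM]{BM} O. Biquard and H. Macbeth, \emph{Steady K\"ahler-Ricci solitons on crepant resolutions of finite quotients of $\C^n$}, arXiv:1711.02019.

\bibitem[Bo]{Bo} S. Boucksom, \emph{On the volume of a line bundle}, Internat. J. Math. 13 (2002).

\bibitem[Cao]{Cao} H.-D. Cao, \emph{Existence of gradient K\"ahler-Ricci solitons}, in: Elliptic and parabolic methods in geometry, A K Peters, 1996.

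\bibitem[Ch]{Ch} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. 82 (2009).

\bibitem[Cif]{Cif} C. Cifarelli, \emph{Explicit complete Ricci-flat metrics and K\"ahler-Ricci solitons on direct sum bundles}, arXiv:2410.23645.

\bibitem[CL]{CL} T. Collins and Y. Li, \emph{Complete Calabi-Yau metrics in the complement of two divisors}, arXiv:2203.10656.

\bibitem[CD]{CD} R. Conlon and A. Deruelle, \emph{Steady gradient K\"ahler-Ricci solitons on crepant resolutions of Calabi-Yau cones}, arXiv:2006.03100.

\bibitem[DK]{DK} J.-P. Demailly and J. Koll\'ar, \emph{Semi-continuity of complex singularity exponents and K\"ahler-Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ec. Norm. Sup. 34 (2001).

\bibitem[DL]{DL} E. Di Nezza and C. H. Lu, \emph{Uniqueness and short time regularity of the weak K\"ahler-Ricci flow}, Adv. Math. 305 (2017).

\bibitem[GZ1]{GZ} V. Guedj and A. Zeriahi, \emph{Degenerate complex Monge-Amp\`ere equations}, EMS, 2017.

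\bibitem[GZ2]{GZ2} V. Guedj and A. Zeriahi, \emph{Regularizing properties of the twisted K\"ahler-Ricci flow}, J. Reine Angew. Math. 729 (2017).

\bibitem[GPT]{GPT} B. Guo, D. H. Phong and F. Tong, \emph{On $L^\infty$ estimates for complex Monge-Amp\`ere equations}, Ann. of Math. 198 (2023).

\bibitem[H\'S]{HS} A. H\"oring and R. \'Smiech, \emph{Anticanonical system of Fano fivefolds}, arXiv:1903.08711.

\bibitem[HV]{HV} A. H\"oring and C. Voisin, \emph{Anticanonical divisors and curve classes on Fano manifolds}, arXiv:1009.2853.

\bibitem[HwS]{HwS} A. Hwang and M. Singer, \emph{A momentum construction for circle-invariant K\"ahler metrics}, Trans. Amer. Math. Soc. 354 (2002).

\bibitem[Ka]{Ka} Y. Kawamata, \emph{On effective non-vanishing and base-point-freeness}, Asian J. Math. 4 (2000).

\bibitem[Ko]{Ko} S. Ko\l odziej, \emph{The complex Monge-Amp\`ere equation}, Acta Math. 180 (1998).

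\bibitem[LT]{LT} G. La Nave and G. Tian, \emph{Soliton-type metrics and K\"ahler-Ricci flow on symplectic quotients}, J. Reine Angew. Math. 711 (2016).

\bibitem[LL]{LL} J. Li and Y. Liu, \emph{Complete Calabi-Yau metrics on complements of anticanonical divisors with ample components}, arXiv:2612.20812.

\bibitem[Li]{Li} Y. Li, \emph{Uniform Skoda integrability and Calabi-Yau degeneration}, Anal. PDE 17 (2024).

\bibitem[Sc1]{Sch1} J. Sch\"afer, \emph{Existence and uniqueness of $S^1$-invariant K\"ahler-Ricci solitons}, arXiv:2001.09858.

\bibitem[Sc2]{Sch2} J. Sch\"afer, \emph{Asymptotically cylindrical steady K\"ahler-Ricci solitons}, arXiv:2103.12629.

\bibitem[TY]{TY} G. Tian and S.-T. Yau, \emph{Complete K\"ahler manifolds with zero Ricci curvature I}, J. Amer. Math. Soc. 3 (1990).

\bibitem[Tr]{Tr} H. Tran, \emph{A structure theory for steady K\"ahler-Ricci soliton surfaces}, arXiv:2612.02051.

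\bibitem[Wa]{Wa} Y. Wang, \emph{On the $C^{2,\alpha}$ regularity of the complex Monge-Amp\`ere equations}, Math. Res. Lett. 19 (2012).

\bibitem[Y1]{Y76} S.-T. Yau, \emph{Some function-theoretic properties of complete Riemannian manifold and their applications to geometry}, Indiana Univ. Math. J. 25 (1976).

\bibitem[Y2]{Y78} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation I}, Comm. Pure Appl. Math. 31 (1978).

\end{thebibliography}

\end{document}
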